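\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sz}{\mathbb{S}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\Nin}{\mathcal{N}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks

\begin{document}

\begin{center}
\Large{\textbf{Existence and Non-existence of Solutions to Smoluchowski's Coagulation Equation with Superlinear Kernels}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small \textbf{Abstract.} The solvability of Smoluchowski's coagulation equation, discrete or continuous, is determined for the kernels $x^\alpha y^\beta+x^\beta y^\alpha$, $\alpha\le\beta$, in the superlinear range $\beta>1$. If $\beta-\alpha<1$, a global solution exists for all initial data with finite number and mass. If $\beta-\alpha\ge1$, no non-zero initial condition gives rise to a solution, even for a short time. The first statement follows from an existence theorem which puts no bound on the growth of the kernel along the diagonal. For $\beta-\alpha>1$, the solutions to the truncated equation are also shown to vanish at every positive time as the cut-off is removed.}
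\end{quote}

\section{\textbf{Introduction}}\label{SEC1}

Raindrops, colloidal particles, and polymers grow by merging with one another. In the simplest description of this process a cluster is known only through its size, and two clusters with sizes $x$ and $y$ are replaced by one with size $x+y$ at a rate $K(x,y)$, the coagulation kernel. The size is either a number of monomers (discrete case) or an arbitrary positive number (continuous case). We treat both cases at once. The set of sizes $\Sz$ is either $\{1,2,\dots\}$ with the counting measure or $(0,\infty)$ with the Lebesgue measure. This measure is written $dx$ or $|\cdot|$, integrals in size run over $\Sz$, and $\Sz_R:=\Sz\cap(0,R]$.

The rate equation for the size distribution $f=f(t,x)\ge0$ goes back to Smoluchowski \cite{Sm}. It is
\begin{equation}\label{SCE}
\partial_t f=Q(f)-f\,\nu(f),\qquad f(0)=\fin,
\end{equation}
where
\begin{equation*}
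Q(f)(x):=\frac12\int_{y<x}K(y,x-y)f(y)f(x-y)\,dy,\qquad \nu(f)(x):=\int K(x,y)f(y)\,dy .
\end{equation*}
Thus $Q(f)(x)$ is the production rate of clusters with size $x$, and $\nu(f)(x)$ is the frequency at which such a cluster merges. The kernel is always a Borel function with
\begin{equation}\label{K0}
0\le K(x,y)=K(y,x),\qquad K_R:=\sup_{\Sz_R\times\Sz_R}K<\infty\quad\text{for all } R>0 .
\end{equation}
We write $M_\sigma(f):=\int x^\sigma f(x)\,dx$. Each merger preserves the mass $M_1$, but for rapidly growing kernels some mass may escape to infinite sizes in finite time. This is called gelation. The standard test family for the theory is
\begin{equation}\label{MODEL}
K(x,y)=x^\alpha y^\beta+x^\beta y^\alpha,\qquad \alpha\le\beta,
\end{equation}
where \eqref{K0} requires $\alpha\ge0$ in the continuous case.

For $\beta\le1$, the existence theory is classical. Global solutions are available when $K(x,y)/y\to0$ as $y\to\infty$, and when $K(x,y)\le\kappa(2+x+y)$. The gelling kernels with $\beta\le 1$ are analysed in \cite{EMP}. We refer to \cite{BC,FP,LM,LT,No,St} and to the accounts in \cite{BLL,L15}.

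Much less is known for $\beta>1$. Van Dongen \cite{vD} predicted, and Carr and da Costa \cite{CdC} proved, that solutions cannot conserve mass on any time interval. See \cite{CNV} for kernels of sum type vanishing on the diagonal. These results on instantaneous gelation do not say whether there is a solution at all, and this question has been answered in two cases. For $\alpha=\beta$ the kernel is a product, and Lauren\c{c}ot \cite{L99,L00} constructed global solutions whatever its growth. For $\alpha=0$ any solution would have to conserve mass, so there is none \cite{BLL,CdC}. The latter argument breaks down for $\alpha>0$, because the mass flux then involves $M_{1+\alpha}$, which the mass does not control. To our knowledge, the range $0<\alpha<\beta$, $\beta>1$, has remained open. It contains kernels as simple as $xy^{3/2}+x^{3/2}y$ and $xy(x+y)$.

The purpose of this paper is to settle this range. Our starting point is the work of Ali and Lauren\c{c}ot \cite{AL} on collisional breakage. They observe that the dissipation of a monotone moment, integrated in time, controls the tails of the collision terms, so that no growth condition on the kernel is needed. Coagulation moves matter in the opposite direction, and it is the concave moments which decay. The part of their dissipation that we can use involves two large clusters, while the tail of $\nu(f)$ involves a large cluster and a small one. Passing from the first to the second has a cost, and this produces a threshold.

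Besides \eqref{MODEL}, we consider all kernels such that
\begin{equation}\label{KP}
\kappa_0\,x^\alpha y^\beta\le K(x,y)\le\kappa_1\,x^\alpha y^\beta\qquad\text{for } x\le y,
\end{equation}
with $0<\kappa_0\le\kappa_1$ and $\alpha\le\beta$, and with $\alpha\ge0$ in the continuous case. For the negative results we also exclude fast oscillations far from the diagonal: there are $q\ge2$ and $\gamma\in[\beta,\beta+1)$ such that, for each $x\in\Sz$,
\begin{equation}\label{KM}
y\longmapsto y^{-\gamma}K(x,y)\quad\text{is non-increasing on }\Sz\cap[qx,\infty).
\end{equation}

\begin{remark}\label{RMK1}
The kernel \eqref{MODEL} satisfies \eqref{KP} and \eqref{KM} with $\gamma=\beta$. So do $(xy)^\alpha(x+y)^{\beta-\alpha}$ and $\min\{x,y\}^\alpha\max\{x,y\}^\beta$. More generally, let $K(x,y)=x^\alpha y^\beta H(x/y)$ for $x\le y$, where $H\in C([0,1])\cap C^1((0,1])$ is positive and $sH'(s)\to0$ as $s\to0$. Then \eqref{KP} holds, and \eqref{KM} holds with $\gamma=\beta+1/2$ and $q$ large.
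\end{remark}

Let $L^1_+$ be the set of non-negative functions in $L^1(\Sz)$, and let
\begin{equation*}
X_+:=\{g\in L^1_+\ :\ M_1(g)<\infty\}.
\end{equation*}
Our main conclusion is that, for $\beta>1$, equation \eqref{SCE} is globally solvable for all data in $X_+$ if $\beta-\alpha<1$, and is solvable for no non-zero data otherwise. We use the following notion of solution, which asks for no moment bound.

\begin{definition}\label{DEF}
Let $\fin\in L^1_+$ and $T\in(0,\infty]$. A mild solution to \eqref{SCE} on $[0,T)$ is a non-negative measurable function $f$ such that, for all $R>0$ and $t\in(0,T)$,
\begin{itemize}
\item[(i)] $f\in C([0,T),L^1(\Sz_R))$;
\item[(ii)] $f\nu(f)\in L^1((0,t)\times\Sz_R)$;
\item[(iii)] $\displaystyle f(t)=\fin+\int_0^t\big[Q(f)-f\nu(f)\big](s)\,ds$ in $L^1(\Sz_R)$.
\end{itemize}
It is global if $T=\infty$.
\end{definition}

The existence result is not limited to power laws.

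\begin{theorem}\label{TH1}
Assume \eqref{K0}, and assume that there is a Borel function $r\ge0$ on $\Sz$ with
\begin{equation}\label{E1}
K(x,y)\ge r(x)r(y)\qquad\text{for } 1\le x\le y\le2x .
\end{equation}
Assume also that, for each $R\ge1$,
\begin{equation}\label{E2}
K(x,y)\le W_R(y):=\varepsilon_R(y)\,y+\omega_R(y)\sqrt{y}\,r(y)\qquad\text{for } x\le R\le y,
\end{equation}
where $\varepsilon_R$ and $\omega_R$ are non-negative, non-increasing functions on $[1,\infty)$ such that
\begin{equation}\label{E3}
\lim_{y\to\infty}\varepsilon_R(y)=0,\qquad \sum_{n\ge0}\omega_R(2^n)<\infty .
\end{equation}
Then, for every $\fin\in X_+$, there is a global mild solution $f$ to \eqref{SCE} with $M_0(f(t))\le M_0(\fin)$ and $M_1(f(t))\le M_1(\fin)$ for $t\ge0$. If $\fin\ne0$, then $f(t)\ne0$ for all $t\ge0$.
\end{theorem}

The choice $r=0$ gives back the sublinear case, and $\omega_R(y)=C_R/\sqrt y$ gives back the kernels comparable to a product studied in \cite{L99,L00}. The theorem also applies to $r_0(x)r_0(y)(x+y)^\theta$ for $\theta\in[0,1)$ and any Borel function $r_0\ge0$ which is bounded on bounded sets, with $r(x)=x^{\theta/2}r_0(x)$. The dissipation inequality behind it, Lemma~\ref{LEM2}, is not new. It is the estimate with which Escobedo, Mischler, and Perthame \cite{EMP} prove gelation, in the localized form given by Fournier \cite{Fo}. Here it serves as a source of compactness, in the manner of \cite{AL}.

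The next result is the main novelty of the paper. It shows in particular that $\theta=1$ cannot be allowed in the last example.

\begin{theorem}\label{TH2}
Assume \eqref{KP} and \eqref{KM} with $\beta>1$ and $\beta-\alpha\ge1$. If $\fin\in L^1_+$ and $\fin\neq0$, then there is no $T>0$ for which \eqref{SCE} has a mild solution on $[0,T)$.
\end{theorem}

The proof does not go through mass conservation. A cluster with size $x$ doubles within a time of order $x^{1-\beta}$ by absorbing small clusters. It meets clusters of its own size or larger at a rate of order $x^\alpha\int_{y\gtrsim x}y^\beta f\,dy$. The time integral of this tail tends to zero for any solution, so such encounters are negligible on average when $\beta-\alpha\ge1$. A minimum principle then forces $f$ to have a tail so heavy that $\nu(f)$ is not integrable in time. The minimum principle is suggested by the stationary profile $x^{-\beta}$, found formally for $\alpha=0$ in \cite{BCSZ,HNS}. We do not know whether \eqref{KM} can be dropped.

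The two theorems leave no gap.

\begin{corollary}\label{COR}
Assume \eqref{KP} and \eqref{KM}, for instance let $K$ be given by \eqref{MODEL}. Let $\fin\in X_+$, $\fin\ne0$. The following statements are equivalent:
\begin{itemize}
\item[(a)] \eqref{SCE} has a mild solution on $[0,T)$ for some $T>0$;
\item[(b)] \eqref{SCE} has a global mild solution;
\item[(c)] $\beta\le1$ or $\beta-\alpha<1$.
\end{itemize}
\end{corollary}

Thus \eqref{SCE} is globally solvable for $xy^{3/2}+x^{3/2}y$, and it is not solvable for $xy(x+y)$. The inequality $\beta-\alpha<1$ is known in another setting. It is the locality condition of \cite{CRZ}, and it characterizes the existence of stationary solutions to the equation with a source \cite{FLNV}.

Our last result concerns the truncation in which clusters larger than an integer $p\ge1$ are removed:
\begin{equation}\label{TSCE}
\partial_tf^p=Q(f^p)-f^p\nu(f^p)\ \text{ on }\Sz_p,\qquad f^p=0\ \text{ on }\Sz\setminus\Sz_p,\qquad f^p(0)=\fin\mathbf 1_{\Sz_p}.
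\end{equation}
Ball, Connaughton, Stein, and Zaboronski \cite{BCSZ} studied \eqref{TSCE} numerically for $x^\beta+y^\beta$, $\beta>1$, and expected gelation to become both instantaneous and complete as $p\to\infty$. We prove this, and we show that it is not a consequence of $\beta>1$ alone. Related results are known for the addition model \cite{L99b} and for the stochastic coalescent \cite{Je}, in which large clusters are never removed.

\begin{theorem}\label{TH3}
Assume \eqref{KP} with $\beta>1$. Let $\fin\in X_+$, $\fin\ne0$, and $t>0$.
\begin{itemize}
\item[(a)] If $\beta-\alpha<1$, then $\liminf_{p\to\infty}M_\sigma(f^p(t))>0$ for $\sigma\in\{0,1\}$.
\item[(b)] If $\beta-\alpha>1$ and \eqref{KM} holds, then $M_0(f^p(t))\to0$ as $p\to\infty$. If moreover $\alpha+\beta>1$, in particular if $\alpha\ge0$, then $M_1(f^p(t))\to0$.
\end{itemize}
\end{theorem}

We do not determine the limit of $f^p$ on the line $\beta-\alpha=1$.

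\medskip

Section~\ref{SEC2} contains the estimates on \eqref{TSCE} and the proof of Theorem~\ref{TH1}. In Section~\ref{SEC3} we derive lower bounds valid for both \eqref{SCE} and \eqref{TSCE}, and deduce Theorem~\ref{TH2} and Corollary~\ref{COR}. Theorem~\ref{TH3} is proved in Section~\ref{SEC4}.

\section{\textbf{Existence of Mild Solutions}}\label{SEC2}

In this section $K$ satisfies \eqref{K0} and $\fin\in X_+$. We set
\begin{equation*}
\Nin:=M_0(\fin),\qquad \varrho:=M_1(\fin),\qquad I_n:=\Sz\cap[2^n,2^{n+1}),\quad n\ge0 .
\end{equation*}
We start with the solvability of \eqref{TSCE} and the decay of subadditive moments.

\begin{lemma}\label{LEM1}
Problem \eqref{TSCE} has a unique solution $f^p\in C^1([0,\infty),L^1(\Sz_p))$, and $f^p\ge0$. If $\phi\ge0$ is continuous and subadditive on $[0,\infty)$, then
\begin{equation}\label{WF}
\frac{d}{dt}\int\phi f^p\,dx+\frac12\iint\big[\phi(x)+\phi(y)-\phi(x+y)\big]K(x,y)f^p(x)f^p(y)\,dy\,dx\le0 .
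\end{equation}
In particular, $M_0(f^p)$ and $M_1(f^p)$ are non-increasing in time and are bounded by $\Nin$ and $\varrho$, respectively.
\end{lemma}

\begin{proof}
By \eqref{K0}, the right-hand side of \eqref{TSCE} is locally Lipschitz continuous on $L^1(\Sz_p)$. This remains true if $Q$ is replaced by its positive part. The maximal solution to the modified problem is non-negative by the variation of constants formula, so it solves \eqref{TSCE}. Fubini's theorem gives
\begin{equation*}
\frac{d}{dt}\int\phi f^p\,dx=\frac12\iint\big[\phi(x+y)\mathbf 1_{\{x+y\le p\}}-\phi(x)-\phi(y)\big]K(x,y)f^p(x)f^p(y)\,dy\,dx,
\end{equation*}
which implies \eqref{WF}. The choices $\phi=1$ and $\phi(x)=x$ give the last statement, and the first of them shows that the solution is global.
\end{proof}

The dissipation in \eqref{WF} bounds each dyadic block of the solution.

\begin{lemma}\label{LEM2}
Assume \eqref{E1}. For $n\ge0$ and $p\ge1$,
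\begin{equation}\label{DISS}
\int_0^\infty\Big(\int_{I_n}r(y)f^p(t,y)\,dy\Big)^2dt\le2^{1-n}\varrho .
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi(x)=\min\{x,2^n\}$ in \eqref{WF}. The bracket is non-negative, and it equals $2^n$ on $I_n\times I_n$, where $K(x,y)\ge r(x)r(y)$. We integrate in time and use $\int\phi\fin\,dx\le\varrho$.
\end{proof}

For the rest of this section we assume \eqref{E1}--\eqref{E3}. Summing \eqref{DISS} over the blocks gives control of the tail of the collision frequency.

\begin{proposition}\label{PROP1}
For $R\ge1$, $T>0$, $N\ge0$, and $p\ge1$,
\begin{equation}\label{TAIL}
\Big\|\int_{y\ge2^N}W_R(y)f^p(\cdot,y)\,dy\Big\|_{L^2(0,T)}\le\vartheta_N:=\varrho\sqrt T\,\varepsilon_R(2^N)+2\sqrt\varrho\sum_{n\ge N}\omega_R(2^n).
\end{equation}
For fixed $R$ and $T$, $\vartheta_N\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Since $\varepsilon_R$ and $\omega_R$ are non-increasing,
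\begin{equation*}
\int_{y\ge2^N}W_Rf^p\,dy\le\varepsilon_R(2^N)\varrho+\sum_{n\ge N}\omega_R(2^n)\,2^{(n+1)/2}\int_{I_n}rf^p\,dy .
\end{equation*}
Minkowski's inequality and \eqref{DISS} give \eqref{TAIL}. The last statement is \eqref{E3}.
\end{proof}

\begin{corollary}\label{COR2}
Let $R\ge1$ and $T>0$. There is $C>0$ such that, for all $p\ge R$ and $0\le s\le t\le T$,
\begin{equation}\label{HOLD}
\|f^p(t)-f^p(s)\|_{L^1(\Sz_R)}\le C\sqrt{t-s},\qquad f^p(t)\ge e^{-C}\fin\ \text{ a.e. on }\Sz_R .
\end{equation}
Moreover, $\{f^p(t):p\ge R,\ t\in[0,T]\}$ is relatively weakly compact in $L^1(\Sz_R)$.
\end{corollary}

\begin{proof}
Fix $N$ with $2^N>R$. By \eqref{E2}, for $x\in\Sz_R$,
\begin{equation*}
\nu(f^p)(t,x)\le\ell^p(t):=K_{2^N}\Nin+\int_{y\ge2^N}W_R(y)f^p(t,y)\,dy .
\end{equation*}
The sequence $(\ell^p)$ is bounded in $L^2(0,T)$ by \eqref{TAIL}. On $\Sz_R$ we have
\begin{equation*}
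\|\partial_tf^p\|_{L^1(\Sz_R)}\le K_R\Nin^2+\Nin\ell^p,\qquad \partial_tf^p\ge-\ell^pf^p,
\end{equation*}
and \eqref{HOLD} follows.

In the discrete case $L^1(\Sz_R)$ has finite dimension, so compactness is clear. In the continuous case, let $U_\delta(t)$ be the supremum of $\int_Ef^p(t)\,dx$ over the measurable sets $E\subset\Sz_R$ with $|E|\le\delta$. For such a set,
\begin{equation*}
\int_EQ(f^p)\,dx\le K_R\int_{\Sz_R}f^p(y)\int_{(E-y)\cap\Sz_R}f^p(x)\,dx\,dy\le K_R\Nin\,U_\delta .
\end{equation*}
Gronwall's lemma gives $U_\delta(t)\le U_\delta(0)e^{K_R\Nin t}$. The quantity $U_\delta(0)$ does not depend on $p\ge R$ and tends to zero with $\delta$. The Dunford--Pettis theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
By Corollary~\ref{COR2} and a diagonal argument, a subsequence of $(f^p)$ converges weakly in every $L^1(\Sz_R)$ at all rational times. The first bound in \eqref{HOLD} extends this convergence to all times, so that
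\begin{equation}\label{CONV}
f^p(t)\rightharpoonup f(t)\quad\text{in }L^1(\Sz_R)\quad\text{for all } R\ge1,\ t\ge0 .
\end{equation}
The limit is non-negative and inherits \eqref{HOLD} and the bounds on $M_0$ and $M_1$. This gives Definition~\ref{DEF}(i), and $f(t)\neq0$ when $\fin\ne0$.

Since $r(y)^2\le K(y,y)$ for $y\ge1$, the function $W_R$ is bounded on bounded sets. We may therefore pass to the limit in \eqref{TAIL} with the integral restricted to $2^N\le y\le R'$, and then let $R'\to\infty$. Hence $f$ satisfies \eqref{TAIL}, which together with \eqref{E2} gives Definition~\ref{DEF}(ii).

Now fix $R\ge1$, $T>0$, and a bounded Borel function $\psi$ which vanishes outside $\Sz_R$. Set $\Psi(x,y):=K(x,y)\big[\tfrac12\psi(x+y)-\psi(x)\big]$, which vanishes for $x>R$. For $p\ge R$ and $t\le T$,
\begin{equation}\label{WEAK}
\int\psi\,\big(f^p(t)-\fin\big)\,dx=\int_0^t\iint\Psi(x,y)f^p(s,x)f^p(s,y)\,dy\,dx\,ds .
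\end{equation}
Take $2^N>R$ and split the right-hand side at $y=2^N$.

On $\{y<2^N\}$ the function $\Psi$ is bounded. By \eqref{CONV}, $\int_{y<2^N}\Psi(x,y)f^p(s,y)\,dy$ converges for all $s$ and $x$, and it is uniformly bounded. Egorov's theorem and the uniform integrability of $(f^p(s))$ on $\Sz_R$ then give the convergence of the double integral for each $s$. Its time integral converges by dominated convergence.

On $\{y\ge2^N\}$ we have $|\Psi(x,y)|\le\|\psi\|_\infty W_R(y)$. By \eqref{TAIL}, this region contributes at most $\|\psi\|_\infty\Nin\sqrt T\,\vartheta_N$, for $f^p$ as well as for $f$.

Letting $p\to\infty$ and then $N\to\infty$ shows that $f$ satisfies \eqref{WEAK}. As $\psi$ is arbitrary, Definition~\ref{DEF}(iii) holds.
\end{proof}

\section{\textbf{Non-existence of Mild Solutions}}\label{SEC3}

In this section $K$ satisfies \eqref{KP} and \eqref{KM} with $\beta>1$. We fix $\fin\in L^1_+$ with $\Nin:=M_0(\fin)>0$, and a time $T\in(0,\infty)$. The letter $g$ denotes either the solution $f^p$ to \eqref{TSCE}, or a mild solution to \eqref{SCE} on an interval containing $[0,T]$. In the second case we put $p:=\infty$. In both cases, Definition~\ref{DEF}(iii) provides a representative of $g$ such that, for a.e. $x\le p$, the map $t\mapsto g(t,x)$ is absolutely continuous and solves the equation pointwise.

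We first show that the time integral of $M_\beta(g)$ is under control as long as some clusters of bounded size survive. Set $Z_R(t):=\int_{\Sz_R}g(t,x)\,dx$.

\begin{lemma}\label{LEM3}
For $t\in[0,T]$ we have $M_0(g(t))\le\Nin$. If $0<R_0<R\le p$ and $Z_R(t)>Z_{R_0}(0)$, then
\begin{equation}\label{SURV}
\big[Z_R(t)-Z_{R_0}(0)\big]\int_0^tM_\beta(g(s))\,ds\le\frac{\Nin}{\kappa_0\min\{R_0^\alpha,R^\alpha\}}+R^\beta\Nin^2t .
\end{equation}
\end{lemma}

\begin{proof}
The integral of $Q(g)$ over $\Sz_R$ is at most $\frac12\iint_{\Sz_R\times\Sz_R}K(x,y)g(x)g(y)\,dy\,dx$. Hence, for every finite $R\le p$ and $s\le t$,
\begin{equation}\label{NUM}
Z_R(t)+\int_s^t\int_{x\le R}\int_{y>R}K(x,y)g(s',x)g(s',y)\,dy\,dx\,ds'\le Z_R(s).
\end{equation}
Thus each $Z_R$ is non-increasing, and $M_0(g(t))\le\Nin$. It follows that
\begin{equation*}
\int_{R_0<x\le R}g(s,x)\,dx\ge Z_R(t)-Z_{R_0}(0)\qquad\text{for } s\le t .
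\end{equation*}
Also $K(x,y)\ge\kappa_0\min\{R_0^\alpha,R^\alpha\}y^\beta$ for $R_0<x\le R<y$. Inserting these two bounds in \eqref{NUM} estimates the contribution of $\{y>R\}$ to \eqref{SURV}. The remaining part of $M_\beta(g(s))$ is at most $R^\beta\Nin$.
\end{proof}

From here to the end of the proof of Proposition~\ref{PROP2}, we assume that
\begin{equation}\label{HYP}
\int_0^TM_\beta(g(t))\,dt\le L
\end{equation}
for some $L>0$. All constants may depend on $K$, $\fin$, $T$, and $L$, but not on $p$ or $g$.

For $x\in\Sz_R$, \eqref{KP} gives $\nu(g)(t,x)\le K_R\Nin+\kappa_1\big(\sup_{z\in\Sz_R}z^\alpha\big)M_\beta(g(t))$. So $\int_0^T\nu(g)(t,x)\,dt\le\Lambda_R$ on $\Sz_R$ for some constant $\Lambda_R$. The variation of constants formula then yields, for $R\le p$,
\begin{equation}\label{DUH}
g(t,x)\ge e^{-\Lambda_R}\Big(\fin(x)+\int_0^tQ(g)(s,x)\,ds\Big),\qquad t\in[0,T],\ \text{a.e. }x\in\Sz_R .
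\end{equation}

In the discrete case, let $d$ be the greatest common divisor of the support of $\fin$, and let $\Sz^*:=d\,\Sz$. Then $g$ vanishes outside $\Sz^*$. Indeed, by induction on $x\notin\Sz^*$, we have $Q(g)(t,x)=0$ and hence $g(t,x)\le\fin(x)=0$. In the continuous case, let $d:=1$ and $\Sz^*:=\Sz$. In both cases we set
\begin{equation*}
J_R:=\Sz^*\cap(R/2,R],\qquad\text{so that}\quad |J_R|\ge\frac{R}{4d}\quad\text{for }R\ge4d .
\end{equation*}
We fix $a\ge1$ so large that
\begin{equation*}
h:=\min\{\fin,1\}\,\mathbf 1_{[1/a,a]}
\end{equation*}
is not zero and, in the discrete case, the support of $h$ has greatest common divisor $d$. By \eqref{DUH},
\begin{equation}\label{SEED}
g(t)\ge e^{-\Lambda_a}h\qquad\text{for } t\in[0,T],\ \text{ provided } p\ge a .
\end{equation}

The next lemma is a uniform version of a well-known positivity property, see \cite{dC} for the discrete case.

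\begin{lemma}\label{LEM4}
There is $R_*\ge\max\{4d,a\}$ with the following property. For each $R\ge R_*$ there is $\delta_R>0$ such that, if $p\ge R$, then $g(t)\ge\delta_R$ a.e. on $J_R$ for all $t\in[T/4,T]$.
\end{lemma}

\begin{proof}
Let $h^{*k}$ be the $k$-fold convolution of $h$, and let $a\le R\le p$. We claim that, for each $k\ge1$, there is $c_{k,R}>0$ such that
\begin{equation}\label{CONVOL}
g(t)\ge c_{k,R}\,t^{k-1}h^{*k}\quad\text{a.e. on }\Sz_R,\qquad t\in[0,T].
\end{equation}
For $k=1$ this is \eqref{SEED}. By \eqref{KP}, $K$ has a positive lower bound on $[1/a,R]^2$, and each $h^{*k}$ vanishes below $1/a$. So \eqref{SEED} and \eqref{CONVOL} imply $Q(g)(s)\ge c\,s^{k-1}h^{*(k+1)}$ on $\Sz_R$ for some $c>0$. Then \eqref{DUH} gives \eqref{CONVOL} for $k+1$.

It remains to see that, for large $R$, a finite sum of the functions $h^{*k}$ has a positive lower bound on $J_R$. In the discrete case this holds because every large multiple of $d$ is a sum of elements of the support of $h$. In the continuous case, $h\in L^1\cap L^\infty$, so $h*h$ is continuous and is positive on some interval $(x_1,x_2)$ with $0<x_1<x_2$. Then $h^{*2k}$ is continuous and is positive on $(kx_1,kx_2)$. These intervals cover a half-line, so finitely many of them cover $[R/2,R]$ when $R$ is large.
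\end{proof}

We now carry a lower bound from $J_R$ to $J_{2R}$. Define
\begin{equation*}
\eta:=\frac1{q+1}\le\frac13,\qquad \mu:=\kappa_0e^{-\Lambda_a}\int y^\alpha(1-e^{-y})h(y)\,dy>0,\qquad \tau_R:=\frac{2R^{1-\beta}}{\mu},
\end{equation*}
and
\begin{equation*}
m_R(t):=\essinf_{x\in J_R}x^\gamma g(t,x),\qquad b_R(t):=2^{|\alpha|}\kappa_1\eta^{\alpha-\beta}R^\alpha\int_{y>\eta R}y^\beta g(t,y)\,dy .
\end{equation*}

\begin{lemma}\label{LEM5}
Let $R\ge\max\{4d,a/\eta\}$, $2R\le p$, and $\tau_R\le t\le T$. Then
\begin{equation}\label{STEP}
m_{2R}(t)\ge\big(1-e^{-R}\big)\exp\Big(-\int_{t-\tau_R}^tb_R(s)\,ds\Big)\inf_{s\in[t-\tau_R,t]}m_R(s).
\end{equation}
\end{lemma}

\begin{proof}
Put $u(s,x):=x^\gamma g(s,x)$, $t_0:=t-\tau_R$, and $m:=\inf_{[t_0,t]}m_R$. For a function $v$ on $J_R\cup J_{2R}$ and $x\in J_{2R}$, set
\begin{equation*}
\mathcal A_sv(x):=\int_{y\in\Sz^*,\ y\le\eta x}K(x,y)\,g(s,y)\,\big[v(x-y)-v(x)\big]\,dy .
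\end{equation*}
This makes sense because $x-y\in\Sz^*$ and $x-y\ge2x/3>R/2$.

\smallskip
\emph{Step 1. A linear inequality for $u$.} Let $x\in J_{2R}$. If $y\le\eta x$, then $x-y\ge qy$, and \eqref{KM} gives
\begin{equation*}
(x-y)^{-\gamma}K(y,x-y)\ge x^{-\gamma}K(y,x).
\end{equation*}
The integrand in $Q(g)$ is symmetric under $y\mapsto x-y$, and $\eta<1/2$. Therefore
\begin{equation*}
x^\gamma Q(g)(x)\ge x^\gamma\int_{y\le\eta x}K(y,x-y)g(y)g(x-y)\,dy\ge\int_{y\le\eta x}K(x,y)g(y)u(x-y)\,dy .
\end{equation*}
If $y>\eta x$, then $K(x,y)\le\kappa_1\eta^{\alpha-\beta}x^\alpha y^\beta$. For $y\ge x$ this is immediate from \eqref{KP}. For $\eta x<y<x$ it follows from $y^\alpha x^\beta=x^\alpha y^\beta(x/y)^{\beta-\alpha}$. Since $R<x\le2R$, we obtain
\begin{equation*}
\int_{y>\eta x}K(x,y)g(s,y)\,dy\le b_R(s).
\end{equation*}
Together these bounds give $\partial_su\ge\mathcal A_su-b_Ru$ on $J_{2R}$. Hence the function $v(s,x):=u(s,x)\exp\big(\int_{t_0}^sb_R\big)$ satisfies
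\begin{equation}\label{SUPER}
\partial_sv\ge\mathcal A_sv\quad\text{a.e. in }(t_0,t)\times J_{2R},\qquad v(s)\ge m\quad\text{a.e. on }J_R\text{ for } s\in[t_0,t].
\end{equation}

\smallskip
\emph{Step 2. A barrier.} Let $z(s,x):=\exp\big(x-R-\mu R^\beta(s-t_0)\big)$. Since $a\le\eta R$, it follows from \eqref{KP} and \eqref{SEED} that, for $x\in J_{2R}$,
\begin{equation*}
\mathcal A_sz(x)=-z(s,x)\int_{y\le\eta x}K(x,y)g(s,y)(1-e^{-y})\,dy\le-\mu R^\beta z(s,x)=\partial_sz(s,x).
\end{equation*}
Thus $w:=m(1-z)$ satisfies $\partial_sw\le\mathcal A_sw$ on $J_{2R}$. Moreover, $w\le m$ everywhere, and $w(t_0)\le0$ on $J_{2R}$.

\smallskip
\emph{Step 3. Comparison.} Let $D:=(w-v)_+$. By \eqref{SUPER} and Step~2, $D(s)=0$ a.e. on $J_R$ for $s\in[t_0,t]$, and $D(t_0)=0$ on $J_{2R}$. For a.e. $(s,x)\in(t_0,t)\times J_{2R}$,
\begin{equation*}
\partial_sD(x)\le\mathbf 1_{\{D(x)>0\}}\,\mathcal A_s(w-v)(x)\le K_{2R}\int_{y\in\Sz^*,\ y\le\eta x}g(s,y)D(s,x-y)\,dy .
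\end{equation*}
Integration over $J_{2R}$ gives
\begin{equation*}
\frac{d}{ds}\int_{J_{2R}}D\,dx\le K_{2R}\,\Nin\int_{J_{2R}}D\,dx ,
\end{equation*}
so $D=0$ by Gronwall's lemma. Finally, $\mu R^\beta\tau_R=2R$, whence $z(t,x)\le e^{-R}$ on $J_{2R}$. Therefore $v(t)\ge m(1-e^{-R})$ a.e. on $J_{2R}$, which is \eqref{STEP}.
\end{proof}

The time windows in \eqref{STEP} have summable lengths along $R=2^k$, because $\beta>1$. We can therefore iterate, and then average over the final time. The outcome is a lower bound on the time-integrated tails
\begin{equation*}
\Theta_k:=\int_0^T\int_{y>\eta2^k}y^\beta g(t,y)\,dy\,dt .
\end{equation*}

\begin{proposition}\label{PROP2}
There are an integer $n_0\ge1$ and $C>0$, depending only on $K$, $\fin$, $T$, and $L$, such that \eqref{HYP} implies
\begin{equation}\label{KEY}
n\le C\Big(1+\sum_{k=n_0}^{n-1}2^{-k(\beta-\alpha-1)}\,\Theta_k\Big)\qquad\text{for all } n>n_0 \text{ with } 2^n\le p .
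\end{equation}
\end{proposition}

\begin{proof}
Set
\begin{equation*}
\sigma_k:=\sum_{j\ge k}\tau_{2^j}=\frac{2\cdot2^{k(1-\beta)}}{\mu(1-2^{1-\beta})},
\end{equation*}
and choose $n_0$ such that $2^{n_0}\ge\max\{R_*,a/\eta\}$ and $\sigma_{n_0}\le T/4$. Let $n>n_0$ with $2^n\le p$. For $t\in[T/2,T]$ and $n_0\le k\le n$, define
\begin{equation*}
\underline m_k(t):=\inf_{s\in[t-\sigma_k,t]}m_{2^k}(s).
\end{equation*}
Lemma~\ref{LEM4} gives $\underline m_{n_0}(t)\ge\delta_{2^{n_0}}$. If $k<n$ and $s\in[t-\sigma_{k+1},t]$, then $[s-\tau_{2^k},s]\subset[t-\sigma_k,t]$. Applying Lemma~\ref{LEM5} at each such $s$, we find
\begin{equation*}
\underline m_{k+1}(t)\ge\big(1-e^{-2^k}\big)\exp\Big(-\int_{t-\sigma_k}^tb_{2^k}(s)\,ds\Big)\,\underline m_k(t).
\end{equation*}
Consequently, with $\delta:=\delta_{2^{n_0}}\prod_{k\ge n_0}(1-e^{-2^k})>0$,
\begin{equation*}
m_{2^n}(t)\ge\delta e^{-B_n(t)},\qquad B_n(t):=\sum_{k=n_0}^{n-1}\int_{t-\sigma_k}^tb_{2^k}(s)\,ds .
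\end{equation*}
Since $\gamma\ge\beta$ and $|J_{2^n}|\ge2^n/(4d)$, this gives
\begin{equation}\label{MLOW}
M_\beta(g(t))\ge m_{2^n}(t)\int_{J_{2^n}}x^{\beta-\gamma}\,dx\ge\frac{\delta}{4d}\,2^{n(\beta+1-\gamma)}e^{-B_n(t)},\qquad t\in[T/2,T].
\end{equation}
By Fubini's theorem and the definitions of $\sigma_k$ and $b_{2^k}$, there is a constant $C_1$ such that
\begin{equation*}
\frac2T\int_{T/2}^TB_n(t)\,dt\le\frac2T\sum_{k=n_0}^{n-1}\sigma_k\int_0^Tb_{2^k}(s)\,ds= C_1\sum_{k=n_0}^{n-1}2^{-k(\beta-\alpha-1)}\Theta_k .
\end{equation*}
We average \eqref{MLOW} over $[T/2,T]$, and use \eqref{HYP} and Jensen's inequality, to obtain
\begin{equation*}
\frac{2L}{T}\ge\frac{\delta}{4d}\,2^{n(\beta+1-\gamma)}\exp\Big(-C_1\sum_{k=n_0}^{n-1}2^{-k(\beta-\alpha-1)}\Theta_k\Big).
\end{equation*}
As $\gamma<\beta+1$, taking logarithms yields \eqref{KEY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
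Suppose that $g$ is a mild solution on $[0,T')$ for some $T'>0$. Since $\fin\neq0$, there are $0<R_0<R$ with $Z_R(0)>Z_{R_0}(0)$. The function $Z_R$ is continuous, so $Z_R(T)>Z_{R_0}(0)$ for some $T\in(0,T')$. By Lemma~\ref{LEM3}, \eqref{HYP} holds for some finite $L$. Dominated convergence then shows that $\Theta_k\to0$ as $k\to\infty$. Since $\beta-\alpha\ge1$ and $p=\infty$, Proposition~\ref{PROP2} gives
\begin{equation*}
1\le\frac Cn\Big(1+\sum_{k=n_0}^{n-1}\Theta_k\Big)\qquad\text{for all } n>n_0 .
\end{equation*}
The right-hand side tends to zero as $n\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{TH2}. Assume (c), and set $A_R:=\kappa_1\sup_{x\in\Sz_R}x^\alpha<\infty$, so that $K(x,y)\le A_Ry^\beta$ for $x\le R\le y$. Since $\alpha\le\beta$, \eqref{KP} implies \eqref{E1} with
\begin{equation}\label{RPOW}
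r(x):=\sqrt{\kappa_0}\,x^{(\alpha+\beta)/2}.
\end{equation}
If $\beta-\alpha<1$, then \eqref{E2} and \eqref{E3} hold with $\varepsilon_R=0$ and $\omega_R(y)=A_R\kappa_0^{-1/2}y^{(\beta-\alpha-1)/2}$. If $\beta<1$, they hold with $\varepsilon_R(y)=A_Ry^{\beta-1}$ and $\omega_R=0$. In both cases Theorem~\ref{TH1} gives (b).

There remains the case $\beta=1$, $\alpha\le0$, in which $K(x,y)\le\kappa_1(x+y)$. For kernels with this bound and data in $X_+$, a global mass-conserving solution is constructed in \cite{BC} in the discrete case and in \cite{LM} in the continuous case; see also \cite{L15}. It is a mild solution in the sense of Definition~\ref{DEF}.
\end{proof}

\section{\textbf{Limit of the Truncated Solutions}}\label{SEC4}

The constants in Proposition~\ref{PROP2} do not depend on $p$. This allows us to describe the behavior of \eqref{TSCE} when \eqref{SCE} has no solution.

\begin{proof}[Proof of Theorem~\ref{TH3}]
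(a) We have just seen that \eqref{E1}--\eqref{E3} follow from \eqref{KP} when $\beta-\alpha<1$. The claim is then a consequence of the lower bound in \eqref{HOLD}, with $R$ so large that $\fin\mathbf 1_{\Sz_R}\ne0$.

\smallskip
(b) Fix $t>0$. We first show that
\begin{equation}\label{DIV}
\lim_{p\to\infty}\int_0^tM_\beta(f^p(s))\,ds=\infty .
\end{equation}
Otherwise \eqref{HYP} holds with $T=t$ and a fixed $L$ for arbitrarily large $p$. For these $p$ we have $\Theta_k\le L$. Since $\beta-\alpha>1$, the right-hand side of \eqref{KEY} is bounded independently of $n$ and $p$. Choosing $n=\lfloor\log_2p\rfloor$ gives a contradiction.

Let $0<R_0<R$. By \eqref{SURV} and \eqref{DIV},
\begin{equation*}
\limsup_{p\to\infty}\int_{\Sz_R}f^p(t,x)\,dx\le\int_{\Sz_{R_0}}\fin(x)\,dx .
\end{equation*}
Moreover, $\int_{x>R}f^p(t,x)\,dx\le\varrho/R$ by Lemma~\ref{LEM1}. Letting $R_0\to0$ and $R\to\infty$, we conclude that $M_0(f^p(t))\to0$. This holds for every $t>0$.

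Assume finally that $\lambda:=\alpha+\beta>1$. Lemma~\ref{LEM2} with the function \eqref{RPOW} provides $C>0$, independent of $n$ and $p$, such that
\begin{equation*}
\Big\|\int_{I_n}yf^p(\cdot,y)\,dy\Big\|_{L^2(0,\infty)}\le C\,2^{-n(\lambda-1)/2},\qquad n\ge0 .
\end{equation*}
Since $M_1(f^p)$ is non-increasing in time, for every $N\ge0$ we have
\begin{equation*}
\sqrt t\,M_1(f^p(t))\le\|M_1(f^p)\|_{L^2(0,t)}\le2^N\|M_0(f^p)\|_{L^2(0,t)}+C\sum_{n\ge N}2^{-n(\lambda-1)/2}.
\end{equation*}
The first term on the right tends to zero as $p\to\infty$, by dominated convergence. Letting $N\to\infty$ afterwards gives $M_1(f^p(t))\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Ali and Ph.~Lauren\c{c}ot, Global solutions to the discrete nonlinear breakage equations without mass transfer, arXiv:2507.06685 (2025).

\bibitem{BC} J.~M.~Ball and J.~Carr, The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation, J. Stat. Phys. 61 (1990), 203--234.

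\bibitem{BCSZ} R.~C.~Ball, C.~Connaughton, T.~H.~M.~Stein, and O.~Zaboronski, Instantaneous gelation in Smoluchowski's coagulation equation revisited, Phys. Rev. E 84 (2011), 011111.

\bibitem{BLL} J.~Banasiak, W.~Lamb, and Ph.~Lauren\c{c}ot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, CRC Press, 2019.

\bibitem{CdC} J.~Carr and F.~P.~da Costa, Instantaneous gelation in coagulation dynamics, Z. Angew. Math. Phys. 43 (1992), 974--983.

\bibitem{CRZ} C.~Connaughton, R.~Rajesh, and O.~Zaboronski, Stationary Kolmogorov solutions of the Smoluchowski aggregation equation with a source term, Phys. Rev. E 69 (2004), 061114.

\bibitem{dC} F.~P.~da Costa, On the positivity of solutions to the Smoluchowski equations, Mathematika 42 (1995), 406--412.

\bibitem{CNV} I.~Cristian, B.~Niethammer, and J.~J.~L.~Vel\'azquez, A note on instantaneous gelation for coagulation kernels vanishing on the diagonal, arXiv:2506.11573 (2025).

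\bibitem{vD} P.~G.~J.~van Dongen, On the possible occurrence of instantaneous gelation in Smoluchowski's coagulation equation, J. Phys. A 20 (1987), 1889--1904.

\bibitem{EMP} M.~Escobedo, S.~Mischler, and B.~Perthame, Gelation in coagulation and fragmentation models, Comm. Math. Phys. 231 (2002), 157--188.

\bibitem{FLNV} M.~A.~Ferreira, J.~Lukkarinen, A.~Nota, and J.~J.~L.~Vel\'azquez, Stationary non-equilibrium solutions for coagulation systems, Arch. Ration. Mech. Anal. 240 (2021), 809--875.

\bibitem{FP} M.~A.~Ferreira and S.~Pirnes, Global existence of measure-valued solutions to the multicomponent Smoluchowski coagulation equation, arXiv:2504.10306 (2025).

\bibitem{Fo} N.~Fournier, On gelation for the Smoluchowski equation, arXiv:2501.03867 (2025).

\bibitem{HNS} P.~Horvai, S.~V.~Nazarenko, and T.~H.~M.~Stein, Coalescence of particles by differential sedimentation, J. Stat. Phys. 130 (2008), 1177--1195.

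\bibitem{Je} I.~Jeon, Spouge's conjecture on complete and instantaneous gelation, J. Stat. Phys. 96 (1999), 1049--1070.

\bibitem{L99} Ph.~Lauren\c{c}ot, Global solutions to the discrete coagulation equations, Mathematika 46 (1999), 433--442.

\bibitem{L99b} Ph.~Lauren\c{c}ot, Singular behaviour of finite approximations to the addition model, Nonlinearity 12 (1999), 229--239.

\bibitem{L00} Ph.~Lauren\c{c}ot, On a class of continuous coagulation-fragmentation equations, J. Differential Equations 167 (2000), 245--274.

\bibitem{L15} Ph.~Lauren\c{c}ot, Weak compactness techniques and coagulation equations, Lecture Notes in Math. 2126, Springer, 2015, 199--253.

\bibitem{LM} Ph.~Lauren\c{c}ot and S.~Mischler, From the discrete to the continuous coagulation-fragmentation equations, Proc. Roy. Soc. Edinburgh Sect. A 132 (2002), 1219--1248.

\bibitem{LT} F.~Leyvraz and H.~R.~Tschudi, Singularities in the kinetics of coagulation processes, J. Phys. A 14 (1981), 3389--3405.

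\bibitem{No} J.~R.~Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, Ann. Appl. Probab. 9 (1999), 78--109.

\bibitem{Sm} M.~Smoluchowski, Drei Vortr\"age \"uber Diffusion, Brownsche Molekularbewegung und Koagulation von Kolloidteilchen, Physik. Z. 17 (1916), 557--571, 585--599.

\bibitem{St} I.~W.~Stewart, A global existence theorem for the general coagulation-fragmentation equation with unbounded kernels, Math. Methods Appl. Sci. 11 (1989), 627--648.

\end{thebibliography}

\end{document}
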